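\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\On}{\mathrm{O}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Aspherical leaves, torus actions and exotic tori]{Singular Riemannian foliations with aspherical leaves, torus actions and exotic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

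\begin{abstract}
We prove that a compact, simply connected manifold carrying a singular Riemannian foliation with closed aspherical leaves is homeomorphic to a manifold with a smooth torus action whose orbit space is isometric to the leaf space. On a round sphere, every such foliation is the orbit decomposition of a linear torus action. We apply these results to the question of Galaz-Garc\'ia and Radeschi on foliations by exotic tori. Outside dimension $4$, the generic leaf is always a standard torus, and on a homotopy sphere so is every leaf. In contrast, every exotic torus of dimension at least $5$ is a leaf of a Riemannian foliation by tori on some compact, simply connected manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The orbits of an isometric torus action on a compact Riemannian manifold form a singular Riemannian foliation by tori of varying dimensions. Galaz-Garc\'ia and Radeschi \cite{GR} found that a number of theorems on torus actions remain true for all singular Riemannian foliations with closed aspherical leaves, which they called \emph{A-foliations}. They proved that, on a compact, simply connected manifold, the regular leaves of an A-foliation are homeomorphic to tori. Their work leaves two basic problems. The first is to determine how much more general than torus actions these foliations are in the simply connected case. The second, posed in the introduction of \cite{GR}, is whether there are foliations by exotic tori on simply connected manifolds, and especially on spheres.

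A torus action is known to exist when the leaves are circles or the codimension is one \cite{GR}. Corro obtained the same conclusion in codimension two \cite{Co1}, and for regular foliations with flat leaves \cite{Co2}. On the second problem, Farrell and Wu \cite{FW} constructed bundles of exotic tori whose total spaces have finite abelian fundamental group, and left the simply connected case open.

In this paper we treat both problems with no restriction on the codimension, the singularities or the metric. Our main result associates a torus action with every A-foliation on a compact, simply connected manifold.

\begin{theorem}\label{T:main}
Let $(M,\fol)$ be a $k$-dimensional A-foliation on a compact, simply connected Riemannian manifold. Then there exist a compact Riemannian manifold $N$ with an effective isometric action of $T^k$ and a smooth map $f:M\to N$ with the following properties:
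\begin{enumerate}
\item $f$ maps each leaf to an orbit by a homotopy equivalence. In particular, every leaf is homeomorphic to a torus.
\item $f$ induces an isometry $M/\fol\to N/T^k$.
\item $f$ is homotopic to a homeomorphism.
\end{enumerate}
\end{theorem}

Thus, up to homeomorphism, the compact, simply connected manifolds with a $k$-dimensional A-foliation are exactly those with a smooth effective $T^k$-action. The homeomorphism in (3) is not claimed to take leaves to orbits.

To construct $N$ one must know the singularities of $\fol$, which are modeled on A-foliations of round spheres. Singular Riemannian foliations of round spheres are known to be homogeneous when the leaves have dimension at most $3$ (cf.~\cite{GG,Ra}). For aspherical leaves, no bound on the dimension is needed.

\begin{theorem}\label{T:spheres}
Every A-foliation of a round sphere is given by the orbits of a linear torus action. Consequently, the same holds for the infinitesimal foliations of any A-foliation.
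\end{theorem}

We turn to exotic tori. A leaf is \emph{principal} if it has maximal dimension and trivial holonomy. The principal leaves fill an open and dense set.

\begin{theorem}\label{T:standard}
Let $(M,\fol)$ be an A-foliation on a compact, simply connected Riemannian manifold. A leaf $L$ is diffeomorphic to a standard torus in each of the following cases:
\begin{enumerate}
\item $\dim L\neq 4$ and the inclusion $L\to M$ is null-homotopic.
\item $\dim L\neq 4$ and $L$ has trivial holonomy.
\item $L$ is principal, and either $\fol$ has a singular leaf or $M$ is a homotopy sphere.
\end{enumerate}
\end{theorem}

Hence no homotopy sphere, with any metric, has a singular Riemannian foliation by exotic tori. For leaves of dimension different from $4$, neither does any compact, simply connected manifold. In particular, the total spaces in \cite{FW} cannot be made simply connected. The only case of the question that we leave open is that of regular foliations with $4$-dimensional leaves. For individual leaves with holonomy the answer is the opposite one.

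\begin{theorem}\label{T:exotic}
Let $W$ be a smooth manifold homeomorphic to $T^k$, with $k\geq 5$. Then $W$ is diffeomorphic to a leaf of a regular $k$-dimensional A-foliation on a compact, simply connected Riemannian manifold.
\end{theorem}

Exotic tori exist in each dimension $k\geq 5$ (cf.~\cite{HS}, \cite[\S 15A]{Wa}), and they are not orbits of compact Lie groups. Theorem~\ref{T:exotic} therefore gives non-homogeneous A-foliations of every dimension $k\geq5$ on simply connected manifolds. It also shows that the map $f$ in Theorem~\ref{T:main} cannot always be a diffeomorphism. In low dimensions it can.

\begin{theorem}\label{T:low}
An A-foliation of dimension at most $3$ on a compact, simply connected Riemannian manifold is given by the orbits of a smooth torus action.
\end{theorem}

Through Theorem~\ref{T:main}, topological obstructions to torus actions become obstructions to A-foliations. We record some of them.

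\begin{corollary}\label{C:obstructions}
Let $(M^n,\fol)$ be an A-foliation of dimension $k\geq1$ on a compact, simply connected Riemannian manifold, and let $\Sigma_0$ be the union of the $0$-dimensional leaves.
\begin{enumerate}
\item If $M$ is spin, then its $\hat A$-genus vanishes.
\item The sum of the rational Betti numbers of $\Sigma_0$ is at most that of $M$. If $\Sigma_0$ is empty, then all Pontryagin numbers of $M$ vanish.
\item If $M$ is rationally elliptic, then $k\leq\lfloor 2n/3\rfloor$.
\item If $M$ is a rational homology sphere or $\chi(M)\neq0$, then $k\leq \lfloor (n+1)/2\rfloor$.
\end{enumerate}
\end{corollary}

Since the quotients are isometric, comparison arguments in the orbit space also carry over. For instance, we obtain the following version of a theorem of Grove and Searle \cite{GS}. The case of codimension $2$ foliations in dimensions $4$ and $5$ is treated in \cite{GR}.

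\begin{theorem}\label{T:positive}
Let $(M^n,\fol)$ be an A-foliation on a compact, simply connected Riemannian manifold of positive sectional curvature. Suppose that $\fol$ has a singular stratum of codimension $2$, or that $\chi(M)\neq0$ and $\dim\fol\geq n/2$. Then $M$ is homeomorphic to $\sphere^n$ or $\CP^{n/2}$.
\end{theorem}

The manifold $N$ is obtained by replacing each leaf with its Albanese torus. This construction requires Theorem~\ref{T:spheres} for the infinitesimal foliations, while the proof of Theorem~\ref{T:spheres} applies the construction to a sphere, so we establish the two together by induction on the dimension. A result of a similar kind, relating the leaf closures of a regular Riemannian foliation to a torus action on an orbifold, is due to Haefliger and Salem \cite{HaSa}.

\medskip
The paper is organized as follows. Section~\ref{S:prelim} states the results that we use. In Section~\ref{S:action} we construct $N$ and $f$, and in Section~\ref{S:spheres} we prove Theorem~\ref{T:spheres}. The proof of Theorem~\ref{T:main} is completed in Section~\ref{S:homeo}. Theorems~\ref{T:standard} and~\ref{T:exotic} are proved in Section~\ref{S:exotic}, Theorem~\ref{T:low} in Section~\ref{S:low}, and the last two results in Section~\ref{S:appl}. Manifolds are connected and have no boundary, unless we indicate otherwise.

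\section{Preliminaries}\label{S:prelim}

General references for this section are \cite{Mo} for foliations, \cite{Br} for group actions and \cite{KS} for smoothing theory.

\subsection{A-foliations}
A \emph{singular Riemannian foliation} $(M,\fol)$ is a partition of a complete Riemannian manifold into connected submanifolds, the \emph{leaves}, with two properties: the tangent spaces of the leaves are spanned by smooth vector fields tangent to the leaves, and a geodesic normal to one leaf is normal to all the leaves it meets. All our leaves are compact. The largest dimension of a leaf is denoted by $\dim\fol$. Leaves of this dimension are \emph{regular}, and the others are \emph{singular}. If $M_0$ is the union of the regular leaves, then $M_0/\fol$ is an orbifold. A union of leaves is \emph{saturated}, and a function that is constant on the leaves is \emph{basic}. We call $\fol$ an \emph{A-foliation} if all its leaves are aspherical.

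Let $V$ be the normal space at a point of a leaf $L$. The preimages of the leaves under the normal exponential map partition a small ball in $V$, and this partition extends by homotheties to the \emph{slice foliation} of $V$. The connected components of its members form a singular Riemannian foliation of $V$, the \emph{infinitesimal foliation}. It is the cone over a foliation of the unit sphere.

\begin{thm}\label{T:known}
Let $(M,\fol)$ be an A-foliation.
\begin{enumerate}
\item The infinitesimal foliations of $\fol$ are A-foliations \cite[Section~3]{GR}.
\item If $M$ is compact and simply connected, then the regular leaves are homeomorphic to tori \cite[Corollary~B]{GR}, and $\pi_1^{\mathrm{orb}}(M_0/\fol)=1$ \cite[Corollary~5.3]{Ly}.
\end{enumerate}
\end{thm}

We will use the slice theorem of Mendes and Radeschi. Groups act on the left, and diagonally on products.

\begin{thm}[{\cite[Theorem~A]{MR1}}]\label{T:slice}
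Let $L$ be a compact leaf of a singular Riemannian foliation, and let $G\subset\On(V)$ be the group of isometries preserving each member of the slice foliation. There is a principal $G$-bundle $P\to L$ with $\nu L=(P\times V)/G$ such that, for a small ball $D\subset V$, the normal exponential map identifies $(P\times D)/G$ with a tube around $L$. The leaves in the tube are the sets $(P\times\mathcal L)/G$, where $\mathcal L\subset D$ is a member of the slice foliation.
\end{thm}

\subsection{Basic functions on spheres}
If $\phi$ and $\psi$ are smooth basic functions, then so is $\langle\nabla\phi,\nabla\psi\rangle$. On round spheres more is true.

\begin{thm}[\cite{AR,LR}]\label{T:basic}
Let $\fol$ be a singular Riemannian foliation with compact leaves of the unit sphere of a Euclidean space $V$.
\begin{enumerate}
\item The mean curvature field of the regular leaves is basic. Hence the Laplacian of a smooth basic function is basic.
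\item The basic polynomials separate the leaves of the cone of $\fol$ in $V$.
\end{enumerate}
\end{thm}

\subsection{Homotopy tori}
We need topological rigidity in its relative form.

\begin{thm}\label{T:rigid}
Let $\phi:W\to W'$ be a homotopy equivalence between compact, orientable, aspherical topological $d$-manifolds, possibly with boundary, with free abelian fundamental group. If $\phi$ restricts to a homeomorphism $\partial W\to\partial W'$, then $\phi$ is homotopic to a homeomorphism relative to $\partial W$.
\end{thm}

For $d\geq5$ see \cite[\S15]{Wa} and \cite{FJ}, and for $d=4$ see \cite[\S11.5]{FQ}. For $d=3$ the statement follows from Perelman's proof of the Poincar\'e conjecture and Waldhausen's theorem \cite[Theorem~13.6]{He}, and for $d\leq2$ it is classical.

A \emph{homotopy torus} is a closed smooth manifold homotopy equivalent to a torus. By Theorem~\ref{T:rigid} it is homeomorphic to a torus, and in dimensions at most $3$ it is diffeomorphic to one.

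\begin{lem}\label{L:class}
Each homotopy torus $W$ of dimension $d\geq5$ has a class $c(W)\in[W,\Top/\On]$, preserved by diffeomorphisms, such that:
\begin{enumerate}
\item $c(W\times T^j)=\pr_W^*c(W)$.
\item If $c(W)=0$, then $W$ is diffeomorphic to $T^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Concordance classes of smooth structures on $T^d$ correspond to elements of $[T^d,\Top/\On]$, compatibly with products, and concordant structures are diffeomorphic \cite[Essays~I and~IV]{KS}. A homeomorphism $h:W\to T^d$ determines such an element, and we let $c(W)$ be its pullback by $h$. Two choices of $h$ differ by a linear automorphism and a homeomorphism homotopic to the identity. The latter is concordant to the identity, by Theorem~\ref{T:rigid} applied to $T^d\times[0,1]$. Thus $c(W)$ does not depend on $h$, and the assertions follow.
\end{proof}

\section{The torus action associated with an A-foliation}\label{S:action}

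We say that an infinitesimal foliation of $V$ is \emph{toral} if its leaves are the orbits of a torus $H\subset\On(V)$, possibly trivial. In this section $(M,\fol)$ is a $k$-dimensional A-foliation on a compact, simply connected manifold, and \emph{we assume that all its infinitesimal foliations are toral}. Theorem~\ref{T:spheres} will remove this assumption. We let $T=\RR^k/\ZZ^k$, written multiplicatively.

\begin{prop}\label{P:action}
There exist a compact manifold $N$ with a smooth effective $T$-action and a smooth map $f:M\to N$ inducing a homeomorphism $M/\fol\to N/T$, such that on a tube around any leaf $L$ the map $f$ has the form
\begin{equation}\label{E:chart}
(P\times D)/G\longrightarrow (T\times D)/G,\qquad [p,v]\longmapsto[a(p,v),v].
\end{equation}
Here $G$ is a closed subgroup of $T$ acting faithfully and orthogonally on $V$, the manifold $P$ is a principal $G$-bundle over $L$ diffeomorphic to a principal leaf, and $a:P\times D\to T$ is a smooth $G$-equivariant map such that each $a(\cdot,v)$ is a homotopy equivalence. The leaves in the tube are the images of the sets $P\times\{v\}$.
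\end{prop}

In this description $G/G^0$ is the holonomy group of $L$.

\subsection*{Proof of Proposition~\ref{P:action}}
The proof has four steps:
\begin{itemize}
\item[\emph{Step 1:}] The bundle $P$ in Theorem~\ref{T:slice} can be taken to be a principal leaf.
\item[\emph{Step 2:}] The group $G$ embeds in $T$, and there is an equivariant homotopy equivalence $P\to T$.
\item[\emph{Step 3:}] There is a global $\RR^k$-valued form along the leaves with the right periods.
\item[\emph{Step 4:}] This form determines how to glue the manifolds $(T\times D)/G$.
\end{itemize}

\medskip
\noindent\textit{Proof of Step 1.}
Let $H$ be the torus giving the infinitesimal foliation, and let $G$, $P$ be as in Theorem~\ref{T:slice}. Then $G^0$ contains $H$ and has the same orbits. It acts effectively and transitively on a principal orbit, which is a torus of dimension $\dim H$. Hence $G^0=H$. Replace $P$ by one of its components and $G$ by the stabilizer of that component. This does not change $(P\times D)/G$. The image of $P\times\{v\}$ is open and closed in a leaf, so it is a leaf, diffeomorphic to $P/G_v$.

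Let $v$ lie on a principal $G$-orbit. Then $G_v$ is finite and $P/G_v$ is a regular leaf. By Theorem~\ref{T:known}, $P\to P/G_v$ is a covering of homotopy tori, so $G_v$ acts trivially on $H_1(P)$. Since $\pi_2(L)=0$, an orbit map $H\to P$ is injective on first homology. It follows that conjugation by $G_v$ is trivial on $H_1(H)$, and hence on $H$. Thus $G_v$ fixes the tangent space of $Hv$ at $v$. Being a principal isotropy group, it also fixes the normal space. Therefore $G_v$ is trivial, and $P$ is diffeomorphic to a principal leaf.

\medskip
\noindent\textit{Proof of Step 2.}
The first homology groups of the holonomy covers of the regular leaves form a local system on the orbifold $M_0/\fol$. By Theorem~\ref{T:known} this system is trivial, and we fix an identification of it with $\ZZ^k$. The set of $v\in D$ with $G_v$ finite is connected, because its complement has codimension at least $2$. For such $v$, the manifold $P\times\{v\}$ is the holonomy cover of its image. We obtain an identification $H_1(P)=\ZZ^k$ that does not depend on $v$. Comparing $v$ with $gv$ shows that each $g\in G$ acts trivially on $H_1(P)$.

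By averaging, there is a $G$-invariant closed $\RR^k$-valued $1$-form $\theta^0$ on $P$ whose period map $H_1(P)\to\RR^k$ is the inclusion of $\ZZ^k$. Integrating it gives a homotopy equivalence $a^0:P\to T$. By invariance,
\[
a^0(gp)=\rho(g)\,a^0(p)
\]
for a homomorphism $\rho:G\to T$. As usual for actions on aspherical manifolds (cf.~\cite{CR}), $\rho$ is injective. Indeed, $\ker\rho$ acts freely on the pullback of $\RR^k\to T$ by $a^0$. This pullback is a contractible manifold, on which no group of prime order acts freely. From now on we identify $G$ with $\rho(G)$.

\medskip
\noindent\textit{Proof of Step 3.}
Write $V=\RR^s\oplus\CC^r$, with $H$ contained in the standard torus $T^r$. Let $\partial_1,\dots,\partial_r$ be the rotation fields of the complex coordinates $z_j$. Let $\xi$ be a smooth vector field on an open subset of $V$, possibly depending on parameters, that is tangent to the $H$-orbits. It annihilates the coordinates of $\RR^s$ and the functions $|z_j|^2$. A smooth solution of $xA+yB=0$ has the form $(A,B)=\phi\cdot(-y,x)$ with $\phi$ smooth. Hence $\xi=\sum\phi_j\partial_j$ with smooth coefficients. The vector $(\phi_1,\dots,\phi_r)$ belongs to the Lie algebra of $H$ wherever all $z_j$ are nonzero, and so it does everywhere.

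Using local trivializations of $P\to L$, we conclude that every smooth vector field on $U=(P\times D)/G$ tangent to the leaves lifts to a smooth $G$-invariant vector field on $P\times D$ tangent to the first factor. The lift is unique, since $P\times\{v\}\to U$ is an embedding for generic $v$. Therefore the vector fields on $M$ tangent to the leaves are the sections of a vector bundle $E\to M$ of rank $k$, with $E|_U=(TP\times D)/G$. (Singular foliations with this property are studied in \cite{De}.) Along a principal leaf, $E$ is the tangent bundle of the leaf.

Call a smooth section $\theta$ of $E^*\otimes\RR^k$ a \emph{period form} if its restriction to each principal leaf is closed and has the inclusion $\ZZ^k\to\RR^k$ as its period map. The form $\theta^0$ defines a period form on $U$. Gluing these with a basic partition of unity, we get a period form $\theta$ on $M$.

\medskip
\noindent\textit{Proof of Step 4.}
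On a tube $U$, the form $\theta$ is a smooth $G$-invariant family $(\theta_v)_{v\in D}$ of $1$-forms on $P$. By continuity, each $\theta_v$ is closed and cohomologous to $\theta^0$. Write $\theta_v=\theta^0+du_v$, where $u_v$ has mean zero for a fixed $G$-invariant volume on $P$. Then $u$ is smooth and $G$-invariant on $P\times D$, so
\[
a(p,v)=a^0(p)\exp u_v(p)
\]
is equivariant. Let $\bar U=(T\times D)/G$, with $T$ acting on the first factor, and define $f_U:U\to\bar U$ by \eqref{E:chart}. Both $U/\fol$ and $\bar U/T$ are equal to $D/G$. For a saturated open set $U'\subset U$, let $\bar U'\subset\bar U$ be the corresponding invariant set.

Say that a smooth map $h$ from $U'$ to a $T$-manifold is \emph{adapted} if, for each vector field $\xi$ tangent to the leaves, $dh(\xi_x)$ is the value at $h(x)$ of the action field of $\theta(\xi)(x)\in\RR^k$. This notion does not refer to $U$, and $f_U$ is adapted. We claim that every adapted map $h$ factors as $\bar h\circ f_U$ for a unique smooth equivariant map $\bar h$ defined on $\bar U'$.

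Indeed, the map $(p,v)\mapsto a(p,v)^{-1}\cdot h[p,v]$ has zero derivative along $P$. It is thus a smooth function $b(v)$ of $v$ alone, and $b(gv)=g^{-1}b(v)$ for $g\in G$. The map $\bar h[t,v]=t\cdot b(v)$ has the required properties. It is unique because the image of $f_U$ meets every orbit.

Cover $M$ by tubes $U_i$. By the claim, over $U_i\cap U_j$ there is a unique smooth equivariant map from $\bar U_i$ to $\bar U_j$ carrying $f_{U_i}$ to $f_{U_j}$. By uniqueness, these maps are diffeomorphisms and satisfy the cocycle condition. Gluing along them gives a $T$-manifold $N$ and a map $f:M\to N$. The manifold $N$ is Hausdorff and compact, since it is glued over an open cover of the compact Hausdorff space $M/\fol$ from Hausdorff pieces with proper projections. The action is effective because $G$ acts faithfully on $V$. \hfill$\square$

\begin{cor}\label{C:local}
The map $f$ has the following properties:
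\begin{enumerate}
\item For every invariant subset $Y\subset N$, the map $f^{-1}(Y)\to Y$ is a weak homotopy equivalence. In particular, $f$ is a homotopy equivalence, and so is its restriction from a leaf to the corresponding orbit.
\item The map
\[
\Psi:M\times T\to N,\qquad \Psi(x,t)=t^{-1}\cdot f(x),
\]
is a smooth fiber bundle whose fiber is diffeomorphic to a principal leaf. The projection $\pr_T$ restricts to a homotopy equivalence on each fiber.
\end{enumerate}
\end{cor}

\begin{proof}
If $Y=(T\times Y')/G$ lies in one chart, then $f^{-1}(Y)=(P\times Y')/G$. The map between them is covered by the homotopy equivalence $P\times Y'\to T\times Y'$ of principal $G$-bundles, so it is a weak equivalence. A map that is a weak equivalence over the members of an open cover and over their finite intersections is a weak equivalence. This proves (1).

By \eqref{E:chart}, $\Psi$ is a submersion, and hence a bundle. Its fiber over $[s,v]$ is the image of the embedding $p\mapsto([p,v],\,a(p,v)s^{-1})$ of $P$. This proves (2).
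\end{proof}

\section{A-foliations on round spheres}\label{S:spheres}

\subsection*{Proof of Theorem~\ref{T:spheres}}
We begin by finding a totally geodesic leaf.

\begin{lem}\label{L:circle}
Let $\fol$ be an A-foliation of a round sphere $\sphere^n$, $n\geq2$, whose infinitesimal foliations are toral. Then some leaf is a point or a great circle.
\end{lem}

\begin{proof}
By Corollary~\ref{C:local}, the associated $T$-manifold $N$ is a homotopy sphere. By Borel's formula \cite[Chapter~XIII]{Bo}, a torus acting on a rational homology sphere has an orbit of dimension at most $1$. Hence $\fol$ has a leaf of dimension at most $1$.

Suppose that no leaf is a point. Then the union of the $1$-dimensional leaves is compact and nonempty. Their length is lower semicontinuous, since the foot-point projection maps nearby leaves onto a given one. Let $L$ be a shortest such leaf, and let $\kappa$ be its curvature vector field. If $\varrho$ denotes the distance from $L$, then for small $\xi\in\nu L$ we have
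\[
\Delta(\varrho^2)(\exp\xi)=2(n-1)-2\langle\kappa,\xi\rangle+O(|\xi|^2).
\]
By Theorem~\ref{T:basic}, $\Delta(\varrho^2)$ is basic near $L$. Write $\nu L=(P\times V)/G$, take $\xi=[p,tv]$ and let $t\to0$. We find that $\langle\kappa,[p,v]\rangle$ does not depend on $p$. This means that $\kappa$ is the section $[p,v_0]$ for a $G$-fixed vector $v_0\in V$. Thus, for small $t$, the curve $\exp(t\kappa)$ is again a leaf. The derivative of its length at $t=0$ is $-\int_L|\kappa|^2$. By the choice of $L$, we get $\kappa=0$.
\end{proof}

Let now $\fol$ be an A-foliation of the unit sphere of $V$, extended to $V$ by homotheties. We show by induction on $\dim V$ that $\fol$ is toral. This is clear if $\dim V\leq2$.

Let $V'\subset V$ be a saturated subspace of dimension at least $3$. By Theorem~\ref{T:known} and the induction hypothesis, the restriction of $\fol$ to the unit sphere of $V'$ has toral infinitesimal foliations. By Lemma~\ref{L:circle}, $V'$ contains a saturated line or plane. The distance from a saturated subspace is basic, so the orthogonal complement of such a subspace is also saturated. Repeating this argument, we obtain an orthogonal decomposition
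\[
V=\RR^s\oplus\CC^r
\]
in which the coordinates $x_i$ of $\RR^s$ and the functions $|z_j|^2$ are basic. In particular, each leaf lies in an orbit of the standard torus $T^r$.

Let $\mathcal A$ be the algebra of basic polynomials. We claim that it is $T^r$-invariant. The Euler operators
\[
e_0\phi=\tfrac12\langle\nabla|x|^2,\nabla\phi\rangle,\qquad e_j\phi=\tfrac12\langle\nabla|z_j|^2,\nabla\phi\rangle
\]
preserve $\mathcal A$. Hence $\mathcal A$ is graded by the degrees in the $r+1$ summands of $V$ (cf.~\cite{MR2} for this use of quadratic basic polynomials). Let $\phi\in\mathcal A$ be homogeneous in each summand, and let $\nabla_j\phi$ be the component of its gradient in the $j$-th one. The terms of the basic polynomial $|\nabla\phi|^2=\sum_j|\nabla_j\phi|^2$ have different multidegrees, so each of them is basic. For the rotation field $\partial_j$, it follows that
\[
(\partial_j\phi)^2=|z_j|^2\,|\nabla_j\phi|^2-(e_j\phi)^2
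\]
is basic. Since the leaves are connected, $\partial_j\phi$ is basic. This proves the claim.

By Theorem~\ref{T:basic}, $T^r$ permutes the leaves. As each leaf is connected and lies in one $T^r$-orbit, it is an orbit of the identity component of its stabilizer. There are only countably many subtori of $T^r$. Hence one of them, say $H$, has the property that $Hv$ is a regular leaf for all $v$ in a set of positive measure. The action fields of $H$ annihilate $\mathcal A$ on this set and therefore, being polynomial, on all of $V$. Thus every $H$-orbit is contained in a leaf, and the principal $H$-orbits have dimension $\dim\fol$, so they are leaves. The leaves are equidistant, so every leaf is a Hausdorff limit of principal $H$-orbits, and is itself an orbit.

This completes the induction. The second assertion of the theorem follows from Theorem~\ref{T:known}. \hfill$\square$

\section{The homeomorphism type of an A-foliated manifold}\label{S:homeo}

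\subsection*{Proof of Theorem~\ref{T:main}}
By Theorem~\ref{T:spheres}, the results of Section~\ref{S:action} apply to $(M,\fol)$. Let $N$ and $f$ be as in Proposition~\ref{P:action}. Part (1) follows from Corollary~\ref{C:local} and Theorem~\ref{T:rigid}.

\medskip
\noindent\textit{Proof of part (2).}
In a chart \eqref{E:chart}, choose a $G$-invariant metric on $P\times D$ for which the projection to $M$ is a Riemannian submersion, and a $G$-invariant volume $\mu$ on $P$ of total mass one. Define a $G$-invariant metric on $D$ by
\[
\|\alpha\|^2=\int_P|\pr_D^*\alpha|^2_{(p,v)}\,d\mu(p),\qquad \alpha\in T_v^*D.
\]
Suppose that $v$ lies on a principal orbit and $\alpha$ annihilates its tangent space. Then $\alpha$ comes from a covector on $M/\fol$, and the integrand is constant and equal to the squared norm of that covector. Hence the metric on $(T\times D)/G$ induced by an invariant product metric on $T\times D$ gives the principal part of $D/G$ the metric of the leaf space.

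This condition is preserved by convex combinations of the dual metrics. An invariant partition of unity therefore gives an invariant metric on $N$ for which the principal parts of $M/\fol$ and $N/T$ are isometric. Each quotient is the metric completion of its principal part, and (2) follows.

\medskip
For part (3), we cut $N$ into aspherical pieces and apply Theorem~\ref{T:rigid} to one piece at a time, as is customary for block bundles.

\begin{lem}\label{L:cells}
Let $N$ be a compact, orientable, smooth $T$-manifold. There are a finite simplicial complex $K$ and compact invariant sets $N_\sigma$, indexed by the simplices of $K$, such that:
\begin{enumerate}
\item $N_\sigma$ is an orientable topological manifold of dimension $\dim N-\dim\sigma$, with boundary $\bigcup_{\tau\supsetneq\sigma}N_\tau$.
\item $N$ is the disjoint union of the sets $N_\sigma\setminus\partial N_\sigma$.
\item $N_\sigma$ is homotopy equivalent to an orbit.
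\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $N$ is an invariant real analytic submanifold of a representation of $T$. Invariant polynomials then embed $N/T$ as a compact subanalytic set, which has a subanalytic triangulation $K$ with constant orbit type on each open simplex (cf.~\cite{MS}). Let $t_i:N\to[0,1]$ be the barycentric coordinates, indexed by the vertices of $K$. For positive weights $w_i$, to be chosen below, set
\[
N_\sigma=\{\,y\in N: w_it_i(y)=\max_j w_jt_j(y)\text{ for all }i\in\sigma\,\}.
\]
In the coordinates $w_it_i/\sum_j w_jt_j$, the set $N_\sigma/T$ is the dual cone of $\sigma$. Its apex is the point $b_\sigma\in\sigma$ at which $t_i$ is proportional to $1/w_i$.

For a simplex $\tau$, let $U_\tau$ be the open set where $t_i>0$ for all $i\in\tau$. Normalizing these coordinates gives a subanalytic map from $U_\tau$ to the interior of $\tau$. By Hardt's theorem \cite[Chapter~9]{vdD}, this map is subanalytically trivial near each point of an open dense subset of $\tau$. Choose the weights so that $b_\tau$ is such a point for every $\tau$, and let $Y_\tau$ be the fiber over $b_\tau$. The product of $Y_\tau$ with an open cell of dimension $\dim\tau$ is then subanalytically homeomorphic to an open subset of $N$.

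Subanalytically homeomorphic polyhedra are PL homeomorphic \cite{SY}. Thus, after triangulating $Y_\tau$, this product is a PL manifold. If an iterated suspension of a polyhedron is a PL sphere, then so is the polyhedron. Applying this to links, we see that $Y_\tau$ is a manifold. It is orientable because $N$ is.

Let $y\in N$, and let $\tau$ be the set of indices at which $w_it_i(y)$ is maximal. Near $y$, only the sets $N_\sigma$ with $\sigma\subset\tau$ appear. In the trivialization above, $N_\sigma$ is the product of $Y_\tau$ with an orthant of dimension $\dim\tau-\dim\sigma$ with corner at $b_\tau$. This proves (1) and (2).

Each ray of the cone $N_\sigma/T$, with the apex removed, lies in one open simplex of $K$. By the covering homotopy theorem of Palais \cite[Chapter~II, Theorem~7.3]{Br}, the radial shrinking of this cone onto any smaller cone lifts to $N_\sigma$. Hence the orbit over $b_\sigma$ has a basis of neighborhoods in $N_\sigma$ whose inclusions into $N_\sigma$ are homotopy equivalences. Both the orbit and $N_\sigma$ are absolute neighborhood retracts, so the inclusion of the orbit is a homotopy equivalence as well.
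\end{proof}

\noindent\textit{Proof of part (3).}
The manifold $N$ is simply connected, so Lemma~\ref{L:cells} applies. Let $M_\sigma=f^{-1}(N_\sigma)$. In a chart \eqref{E:chart}, the sets $M_\sigma$ and $N_\sigma$ are bundles with the same fiber over $P/G$ and $T/G$, which are manifolds of equal dimension. Hence $M_\sigma$ is a compact manifold of the same dimension as $N_\sigma$, with boundary $\bigcup_{\tau\supsetneq\sigma}M_\tau$. By Corollary~\ref{C:local}, $f$ restricts to a homotopy equivalence of pairs
\[
(M_\sigma,\partial M_\sigma)\to (N_\sigma,\partial N_\sigma).
\]
In particular, both manifolds are orientable and aspherical, with free abelian fundamental group.

We deform $f$, through maps sending each $M_\sigma$ into $N_\sigma$, by induction on $d=\dim M_\sigma$. Suppose that the map is already a homeomorphism $M_\tau\to N_\tau$ for all pieces of dimension less than $d$. If $\dim M_\sigma=d$, then the map $\partial M_\sigma\to\partial N_\sigma$ is a continuous bijection, and hence a homeomorphism. By Theorem~\ref{T:rigid}, the map $M_\sigma\to N_\sigma$ can be deformed to a homeomorphism, relative to the boundary. We do this on all pieces of dimension $d$. Since the boundary of a manifold has the homotopy extension property, the deformation extends successively over the pieces of higher dimension. The process ends with a continuous bijection $M\to N$ homotopic to $f$. \hfill$\square$

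\section{Exotic tori as leaves}\label{S:exotic}

\subsection{Proof of Theorem~\ref{T:standard}}
Let $N$, $f$ and $\Psi$ be as in Section~\ref{S:action}. Let $O=T/G$ be the orbit corresponding to $L$, and let $P$ be a fiber of $\Psi$. Homotopy tori of dimension at most $3$ are standard, so in parts (1) and (2) we may assume that $\dim L\geq5$. Then $\dim P\geq5$ as well.

\medskip
\noindent\textit{Proof of part (1).}
Since $f:L\to O$ is a homotopy equivalence, the inclusion $O\to N$ is null-homotopic. Pull back the bundle $\Psi$ along a smooth null-homotopy $O\times[0,1]\to N$. Over the two ends, the total space is $\Psi^{-1}(O)=L\times T$ and $O\times P$, respectively. Trivializing along the interval gives a diffeomorphism
\[
\Phi:L\times T\longrightarrow O\times P.
\]
The map $\pr_T:M\times T\to T$ is defined on the whole pullback. Therefore
\[
\pr_T\simeq(\pr_T|_P)\circ\pr_P\circ\Phi\qquad\text{on }L\times T.
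\]
By Corollary~\ref{C:local}, $\pr_T|_P$ is a homotopy equivalence. Hence the restriction of $\pr_P\circ\Phi$ to $L\times\{1\}$ is null-homotopic. On the other hand, $T$ and $O$ are standard tori, so Lemma~\ref{L:class} gives
\[
\pr_L^*\,c(L)=(\pr_P\circ\Phi)^*\,c(P).
\]
Restricting to $L\times\{1\}$, we obtain $c(L)=0$. Thus $L$ is standard.

\medskip
\noindent\textit{Proof of part (2).}
Here $G$ is connected. Choose circles $C_1,\dots,C_d$ with $T=G\times C_1\times\dots\times C_d$. For $y\in O$, the inclusion of $O$ is the map
\[
(t_1,\dots,t_d)\longmapsto t_1\cdots t_d\cdot y,\qquad t_i\in C_i.
\]
The loop $t_d\mapsto t_d\cdot y$ is contractible in $N$, so this map is homotopic to $(t_1,\dots,t_d)\mapsto t_1\cdots t_{d-1}\cdot y$. After $d$ such steps it is constant. Since $f$ is a homotopy equivalence, $L\to M$ is null-homotopic too, and part (1) applies.

\medskip
\noindent\textit{Proof of part (3).}
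By part (2), we may assume that $k=4$. If $M$ is a homotopy sphere, then Borel's formula gives an orbit of dimension at most $1$ in $N$. So in both cases $\fol$ has a singular leaf. In the chart \eqref{E:chart} around that leaf, the torus $H=G^0$ is nontrivial. The bundle $P\to P/H$ is a pullback of $T\to T/H$, and hence it is trivial. Its base is a homotopy torus of dimension at most $3$. Therefore $L\cong P\cong H\times P/H$ is standard. \hfill$\square$

\subsection{Proof of Theorem~\ref{T:exotic}}
It is classical that a homotopy torus of dimension at least $5$ has a standard finite cover (cf.~\cite[\S15A]{Wa}), and finite covers also enter the construction in \cite{FW}. We need a version of this fact with one parameter.

\begin{lem}\label{L:cover}
Let $W$ be a homotopy torus of dimension $k\geq5$. For some $m\geq1$, the cover $P\to W$ corresponding to $m\ZZ^k\subset\ZZ^k$ is diffeomorphic to $T^k$, and its deck transformations are smoothly isotopic to the identity.
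\end{lem}

\begin{proof}
Let $Y=\Top(k)/\On(k)$. We use two results from \cite[Essay~V]{KS}. First, the space of smooth structures on a topological $k$-manifold is weakly equivalent to the space of reductions of its tangent microbundle to $\On(k)$. Second, $\pi_i(Y)\cong\pi_i(\Top/\On)$ for $i\leq k+1$. In particular, these groups are finite, and they vanish for $i\leq2$.

The tangent microbundle of $T^k$ is trivialized by translations. Hence a loop of smooth structures on $T^k$ is classified by a map $g:T^k\times\sphere^1\to Y$. Let $\mu_m:T^k\to T^k$ be the covering induced by multiplication by $m$ on $\RR^k$. The classifying map is defined by taking germs, and the germ of $\mu_m$ is a constant positive dilation. So the pullback of the loop by $\mu_m$ is classified, up to homotopy, by $g\circ(\mu_m\times\id)$.

This map is null-homotopic for all sufficiently divisible $m$. Indeed, the first obstruction to contracting $g$ lies in a group $H^i(T^k\times\sphere^1;\pi_i(Y))$ with $3\leq i\leq k+1$. The map $\mu_m\times\id$ acts on the two K\"unneth summands of this group as multiplication by $m^i$ and $m^{i-1}$. It therefore kills the obstruction when $m$ is divisible by the order of $\pi_i(Y)$. We repeat this in each of the finitely many remaining degrees.

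Write $W=(T^k,\Sigma)$, where $\Sigma$ is a smooth structure. For each basis vector $e$ of $\ZZ^k$, consider the loop of smooth structures obtained by translating $\Sigma$ by $se$, for $s\in[0,1]$. Choose $m$ as above for all these loops, and let $P=(T^k,\mu_m^*\Sigma)$. Each pulled back loop is homotopic to the constant loop at the standard structure. Hence $P$ is standard, and the bundle over $\sphere^1$ with structure group $\Diff(P)$ defined by the loop is trivial. The loop consists of the translates of $\mu_m^*\Sigma$ by $se/m$, so this bundle is the mapping torus of the deck transformation $e/m$. Thus the generators of the deck group are isotopic to the identity.
\end{proof}

Let $P$ be as in Lemma~\ref{L:cover}, with deck group $\Gamma=(\ZZ/m)^k$. Let $\Gamma$ act on $\CC^k$ by multiplying the coordinates by $m$-th roots of unity, and consider the induced action on $\sphere^{2k}\subset\CC^k\oplus\RR$. The images of the sets $P\times\{v\}$ form a regular Riemannian foliation of
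\[
M_1=(P\times\sphere^{2k})/\Gamma.
\]
Its leaves are finite covers of $W$, and the leaves over the two poles are diffeomorphic to $W$. Since $M_1$ is a sphere bundle over $W$, we have $\pi_1(M_1)=\ZZ^k$. We will kill this group by surgery, away from the leaves with holonomy.

Let $B$ be the quotient of the set where $\Gamma$ acts freely on $\sphere^{2k}$. It is an orientable manifold. The part of $M_1$ over $B$ is a bundle with fiber $P$ and structure group $\Gamma$, and its complement has codimension at least $2$. Represent generators of $\pi_1(M_1)$ by loops $\gamma_1,\dots,\gamma_k$ that project to disjoint embedded circles in $B$. These circles have disjoint neighborhoods of the form $\sphere^1\times D^{2k-1}$. The monodromy around each circle belongs to $\Gamma$. By Lemma~\ref{L:cover}, the preimage of each neighborhood is then a trivial bundle $\sphere^1\times D^{2k-1}\times P$. Since $P$ is a standard torus, we can change the trivialization by a loop of translations so that the factor $\sphere^1$ is freely homotopic to $\gamma_i$.

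Remove these $k$ pieces, and glue in copies of $D^2\times\sphere^{2k-2}\times P$ using the chosen trivializations. Call the result $M$. The pieces removed are tubes around submanifolds of codimension $2k-1\geq3$. By van Kampen's theorem, $\pi_1(M)$ is the quotient of $\pi_1(M_1)$ by the classes $\gamma_i$, so $M$ is simply connected.

The foliation extends over the new pieces by the copies of $P$. There it is given by a fiber bundle, so we can extend the metric of the base, the horizontal distribution and the metrics of the fibers. This makes it a regular A-foliation of $M$, and $W$ is one of its leaves. \hfill$\square$

\section{A-foliations of dimension at most $3$}\label{S:low}

\subsection*{Proof of Theorem~\ref{T:low}}
Call a period form \emph{nondegenerate} if it is an isomorphism $E_x\to\RR^k$ at every point. Suppose that we use such a form in the proof of Proposition~\ref{P:action}. Then each map $a(\cdot,v):P\to T$ is a local diffeomorphism and a homotopy equivalence, and hence a diffeomorphism. In this case $f$ is a diffeomorphism taking leaves to orbits. It therefore suffices to find a nondegenerate period form when $k\leq3$.

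Fix any choice of $N$ and $f$. The bundle $\Psi:M\times T\to N$ is equivariant for the action $s\cdot(x,t)=(x,ts^{-1})$. For $y\in N$, let $\mathcal V_y$ be the affine space of closed $\RR^k$-valued $1$-forms on $\Psi^{-1}(y)$ whose period map is the inclusion of $\ZZ^k$. Let $\mathcal U_y\subset\mathcal V_y$ be the open subset of pointwise nondegenerate forms. By the description of the fibers in Corollary~\ref{C:local}, period forms are the same as smooth invariant sections of the bundle $\mathcal V\to N$.

We claim that the fixed point set of the isotropy group $G=T_y$ in $\mathcal U_y$ is weakly contractible. Use the chart \eqref{E:chart} around the corresponding leaf $L=P/G$. The fixed elements of $\mathcal V_y$ are the differentials of the equivariant maps $a^0\exp u:P\to T$, where $u:L\to\RR^k$ is determined up to a constant. Such a map is a diffeomorphism exactly when the induced map $L\to T/G$ is one. This places no condition on the component of $u$ in the Lie algebra of $G$. Hence $\mathcal U_y^G$ is the product of a vector space with
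\[
\{\text{diffeomorphisms }L\to T/G\text{ homotopic to }f|_L\}\,/\,\text{translations}.
\]
Since $\dim L\leq3$, this space is nonempty. For $j\leq3$, the inclusion of the translations in the group of diffeomorphisms of $T^j$ homotopic to the identity is a weak equivalence. This is elementary for $j\leq 1$, and is proved in \cite{EE} for $j=2$ and in \cite{Ha1,Ha2} for $j=3$. The claim follows.

The manifold $N$ is a finite $T$-CW complex \cite{Il}. By the claim, a continuous invariant section of $\mathcal U$ can be constructed one equivariant cell at a time. Approximate it uniformly by a smooth section of $\mathcal V$ and average over $T$. If the approximation is close enough, the result is a nondegenerate period form. \hfill$\square$

\section{Obstructions and positive curvature}\label{S:appl}

Throughout this section $N$ is the $T$-manifold given by Theorem~\ref{T:main}. By \eqref{E:chart}, the map $f$ identifies $\Sigma_0$ with the fixed point set $N^T$.

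\subsection{Proof of Corollary~\ref{C:obstructions}}
Since $M$ and $N$ are homeomorphic, $N$ is spin if $M$ is, and by Novikov's theorem \cite{No} they have the same Pontryagin numbers. The $\hat A$-genus of a closed spin manifold with a nontrivial smooth circle action vanishes \cite{AH}. This gives (1).

The sum of the rational Betti numbers of $N^T$ is at most that of $N$ (cf.~\cite{Bo,Br}). If $N^T$ is empty, then some action field has no zeros, and the Pontryagin numbers vanish by Bott's residue formula \cite{Bt}. This gives (2).

A torus acting smoothly and effectively on a closed, simply connected, rationally elliptic $n$-manifold has dimension at most $\lfloor2n/3\rfloor$ \cite[Theorem~A]{GKR}. This gives (3).

Under either hypothesis in (4), $N$ has an orbit of dimension $d\leq1$. A torus of dimension $k-d$ acts faithfully on its normal space, so $2(k-d)\leq n-d$. \hfill$\square$

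\subsection{Proof of Theorem~\ref{T:positive}}
We first note that some circle $C\subset T$ has a fixed point component $F\subset N$ of codimension $2$. If $\fol$ has a singular stratum of codimension $2$, this follows from \eqref{E:chart}. If $\chi(M)\neq0$ and $k\geq n/2$, then $T$ has a fixed point and acts there as a maximal torus of $\mathrm{SO}(n)$, with $n=2k$. We then take for $C$ a coordinate circle.

The rest is the argument of Grove and Searle \cite{GS}, which only uses the curvature of the orbit space. By Theorem~\ref{T:main}, $N/T$ is an Alexandrov space of positive curvature. The set $F/T$ is a face of its boundary, so the distance from $F/T$ is strictly concave (cf.~\cite{Wo}). It has a unique maximum point, corresponding to an orbit $O$, and the distance from $F$ has no critical points outside $F\cup O$. As in \cite{GS}, it follows that $N$ is equivariantly the union of the normal disk bundles $D(F)$ and $D(O)$ along their common boundary $S$.

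The circle $C$ acts freely on $S$, and $D(F)=S\times_CD^2$. By van Kampen's theorem, $\pi_1(N)$ is the quotient of $\pi_1(O)$ by the class of a $C$-orbit. Since $N$ is simply connected, either $O$ is a point, or $O$ is a circle on which $C$ acts simply transitively. In the first case the action of $C$ on $S=\sphere^{n-1}$ is free and linear, so it is the Hopf action and $N\cong\CP^{n/2}$. In the second case $D(O)=C\times D^{n-1}$ and $D(F)=D^2\times\sphere^{n-2}$, so $N\cong\sphere^n$. By Theorem~\ref{T:main}, $M$ is homeomorphic to $N$. \hfill$\square$

\end{document}
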